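\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0
\hbox to 0pt{\mathchardef\nn=12854\hss$#1\nn$\kern1.4\wd0\hss}
\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0 \hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\notind{}}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\K}{\mathcal{K}}

\title{Unstable forking pregeometries in ranks three and four}
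\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutchnik showed that, in a finite-rank supersimple theory, stability of the forking relation between types of a given rank amounts to omitting finitely many pregeometries. We describe such a finite set explicitly for every pair of ranks $(m,n)$, and for every pair except $(3,3)$ we decide whether one of its members occurs in some theory. By a theorem of Brower, none occurs when $m\leq 2$ or $n\leq 2$. We show that one occurs in all the other cases, by constructing a countably categorical supersimple theory of finite rank in which forking is unstable between a type of rank $3$ and a type of rank $4$.

The theory is a Hrushovski construction whose predimension is not submodular. The main part of the proof recovers submodularity on closed sets by a counting argument in an oriented graph.
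\end{abstract}

\section{Introduction}

Forking was introduced for stable theories, but most of its calculus survives in simple theories (\cite{KP97}). The \textit{stable forking conjecture} of Hart, Kim and Pillay (see \cite{Kim01}) proposed an explanation for this.

\begin{conjecture}\label{sfc}
In a simple theory, if $a\nind_C b$, then $\tp(a/Cb)$ contains an instance of a stable formula that forks over $C$.
\end{conjecture}

Kim (\cite{Kim01}) proves this for one-based theories eliminating hyperimaginaries, and Palac\'in and Wagner (\cite{PW13}) for countably categorical, supersimple, CM-trivial theories. Other results restrict the ranks of the two types, and work over a fixed base. Peretz (\cite{Per06}) treats two types of $\SU$-rank $2$ in a countably categorical theory. Brower (\cite{Bro12}) removes countable categoricity and allows one of the two types to have any finite rank. In the other direction, Freitag and Mutchnik (\cite{FM26}) have recently refuted the conjecture, using a supersimple theory of infinite rank.

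This raises the problem of finding the ranks at which the conjecture begins to fail. Say that \textit{forking is unstable in ranks $(m,n)$} in a theory $T$ if there are a set $C$ and a $C$-indiscernible sequence $\{a_i,b_i\}_{i<\omega}$, with $\SU(a_i/C)\leq m$ and $\SU(b_i/C)\leq n$, such that $a_i\nind_C b_j$ exactly when $i>j$. No stable formula can witness such a dependence. The main theorem of \cite{Mut26} turns instability into a question about pregeometries.

\begin{fact}[Mutchnik, {\cite[Theorem 1]{Mut26}}]\label{mutchnik}
For each $n$ there is a finite set $\mathcal G_n$ of infinite pregeometries with the following property. Forking is unstable in ranks $(n,n)$ in a finite-rank supersimple theory if and only if some member of $\mathcal G_n$ embeds into the pregeometry of an $\SU$-rank-$1$ partial type over a finite set.
\end{fact}

This does not say what the members of $\mathcal G_n$ look like, or for which $n$ they can occur. We address both points. Throughout, theories are countable and $\kappa=(2^{\aleph_0})^+$; for languages of size $\lambda$, use $(2^\lambda)^+$ instead. A tuple in a pregeometry is \textit{independent} if its dimension equals its length.

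\begin{definition}
Let $m,n\geq1$. An \textit{$(m,n)$-pencil} is a pregeometry enumerated, possibly with repetitions, by a tuple $\ell$ of length $m+n-2$ and by \textit{blocks} $a_i$ of length $m$ and $b_i$ of length $n$, for $i<\kappa$, such that:
\begin{itemize}
\item[(P1)] each of the tuples $\ell$, $a_i$, $b_i$ is independent;
\item[(P2)] any $k<\omega$ blocks have dimension $k$ over $\ell$;
\item[(P3)] the tuple $a_ib_j$ is independent exactly when $i\leq j$;
\item[(P4)] equalities between entries, and dimensions of finite sets of entries, are invariant under order-preserving changes of the indices.
\end{itemize}
A pencil \textit{occurs} in $T$ if it embeds into the pregeometry of an $\SU$-rank-$1$ partial type over a finite set.
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item There are finitely many $(m,n)$-pencils up to isomorphism. Forking is unstable in ranks $(m,n)$ in a finite-rank supersimple theory if and only if an $(m,n)$-pencil occurs in it.
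\item There is a countably categorical supersimple theory of finite rank in which forking over $\emptyset$ is unstable between a type of $\SU$-rank $3$ and a type of $\SU$-rank $4$. An $(m,n)$-pencil occurs in this theory whenever $m,n\geq3$ and $(m,n)\neq(3,3)$.
\end{enumerate}
\end{theorem}

Part (2) is the principal result. It shows that the set $\mathcal G_n$ of Fact \ref{mutchnik} must be nonempty for every $n\geq4$. It also shows that the rank $2$ in Brower's theorem cannot be raised to $3$, even if the other type has rank $4$. Together with Brower's theorem, it settles every pair of finite ranks except $(3,3)$, which we do not decide here.

Part (1) sharpens the method of \cite{Mut26}. As in Lemma 1 there, we apply the independence theorem to an extremal instance of instability, and our finiteness proof is a form of the multi-experiment argument that \cite{Mut26} adapts from \cite{OPPS22}. The gain is that the blocks have rank $1$ over $\ell$, and that for $m=n$ the rank of $\ell$ is $2n-2$, in place of the bound $n^2$ in \cite[Proposition 1]{Mut26}.

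Part (1) also tells us what to build. A $(3,4)$-pencil looks like a line of rank $5$, carrying a one-parameter family of points of rank $3$ and a one-parameter family of planes of rank $4$. We arrange that dependence between these points and planes is a random bipartite graph. A random graph is also the source of instability in \cite{FM26}, though the constructions are otherwise different. Our framework, including the use of a growth bound to obtain the independence theorem, is Hrushovski's countably categorical construction (\cite{Hru98}; see \cite{Eva02}). A non-submodular predimension on points, lines and planes, with a term counting flags, was used by M\"uller and Tent (\cite{MT19}) to build stable geometries. The main new step is Lemma \ref{hull}, which controls the failure of submodularity in ranks as small as $3$ and $4$.

The paper is organized as follows. Section \ref{prelim} collects the facts that we quote, and Section \ref{normal} proves part (1). Section \ref{predim} introduces the predimension, Section \ref{hulls} proves submodularity, and Section \ref{amalg} proves amalgamation. Section \ref{generic} completes the proof of part (2).

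\section{Preliminaries}\label{prelim}

We assume basic simplicity theory, as in \cite{Wag00}. We write $x^+$ for $\max(x,0)$ when $x$ is an integer. From combinatorics we use Hall's marriage theorem, and Mantel's theorem that a triangle-free graph on $l$ vertices has at most $l^2/4$ edges.

\textbf{Minimal types:} When discussing pregeometries we work in $T^{\mathrm{eq}}$. In a supersimple theory, the independence theorem holds over algebraically closed sets (\cite{BPW01}). If $\Sigma$ is a partial type of $\SU$-rank $1$ over $C$, then algebraic closure over $C$ is a pregeometry on its realizations, and dimension agrees with $\SU$-rank over $C$. The following standard consequence of equidominance is \cite[Fact 3]{Mut26}. It is stated there for $m=n$, and its proof treats the two sides separately.

\begin{fact}\label{minimal}
Suppose that forking is unstable in ranks $(m,n)$ in a finite-rank supersimple theory. Then there is a witness $C$, $\{a_i,b_i\}_{i<\omega}$ in which $C$ is finite and $a_i$, $b_i$ are tuples of at most $m$, respectively $n$, realizations of $\SU$-rank-$1$ types over $C$.
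\end{fact}

\textbf{The Kim--Pillay theorem:} We identify forking in our example by the usual criterion.

\begin{fact}[\cite{KP97}]\label{kp}
Suppose that an automorphism-invariant independence relation on the monster model of $T$ satisfies symmetry, transitivity, finite character, local character, extension, and the independence theorem over models. Then $T$ is simple and the relation is forking independence.
\end{fact}

\section{A normal form for instability}\label{normal}

In this section we prove Theorem \ref{main}(1), beginning with finiteness.

\begin{lemma}
There are finitely many $(m,n)$-pencils up to isomorphism.
\end{lemma}

\begin{proof}
Let $Z$ be a circuit of a pencil. Partition $Z$ into $Z_0=Z\cap\ell$ and nonempty subsets $Z_1,\ldots,Z_k$ of distinct blocks. For $1\leq i<k$, the set $Z_{\leq i}$ is independent, so $\dim(Z_i/Z_{<i})=|Z_i|$. The blocks are independent over $\ell$ by (P2), so
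\[
\dim(Z_i/\ell Z_{<i})=\dim(Z_i/\ell\cup(Z\setminus Z_i))<|Z_i|.
\]
By symmetry, $\dim(\ell/Z_{\leq i})<\dim(\ell/Z_{<i})$. Hence $k-1\leq m+n-2$. By (P4), the circuits and the equalities between entries are therefore determined by the finite enumerated pregeometry on $\ell$ and the blocks of index less than $m+n$. A pregeometry is determined by its circuits.
\end{proof}

Now suppose that forking is unstable in ranks $(m,n)$, and take a witness as in Fact \ref{minimal}. Passing to bases, we may assume that $a_0$ and $b_0$ are independent tuples over $C$, of lengths $m'\leq m$ and $n'\leq n$. Their entries realize a single $\SU$-rank-$1$ partial type $\Sigma$ over $C$, the disjunction of their types.

Call $(E,p,q)$ \textit{ambiguous} if $E\supseteq C$ is algebraically closed, $p,q\in S(E)$ extend $\tp(a_0/C)$ and $\tp(b_0/C)$, and there are $a\models p$ and $b^+,b^-\models q$ with
\[
a\ind_E b^+,\qquad a\ind_E b^-,\qquad a\nind_C b^+,\qquad a\ind_C b^-.
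\]

\begin{lemma}\label{ambiguous}
There is an ambiguous triple with $\SU(p)=\SU(q)=1$.
\end{lemma}

\begin{proof}
Extend the indiscernible sequence, and let $E$ be the algebraic closure of $C$ and its first $\omega$ terms. The later terms form a Morley sequence over $E$, so ambiguous triples exist. Choose one with $\SU(p)+\SU(q)$ least, with witnesses $a,b^+,b^-$. Neither type is algebraic, since $ab^+\not\equiv_E ab^-$.

Suppose that $\SU(p)\geq2$. Choose entries $c_1,c_2$ of $a$ with $\dim(c_1c_2/E)=2$, and let $E_i=\acl(Ec_i)$. By the independence theorem and extension, there is $b\ind_E a$ with $b\equiv_{E_1}b^+$ and $b\equiv_{E_2}b^-$. If $a\ind_C b$, then the types of $a$ and $b$ over $E_1$ give an ambiguous triple. Otherwise their types over $E_2$ do. Either case contradicts minimality. The argument for $q$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
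Suppose that forking is unstable in ranks $(m,n)$, and take $(E,p,q)$ and $a,b^\pm$ from Lemma \ref{ambiguous}. Repeated use of the independence theorem gives a new sequence of tuples $a_0,b_0,a_1,b_1,\ldots$, independent over $E$, such that $a_ib_j\equiv_E ab^+$ for $i>j$ and $a_ib_j\equiv_E ab^-$ for $i\leq j$. These conditions are type-definable over $E$, so we may take $\{a_i,b_i\}$ to be $E$-indiscernible of any length.

Let $I$ consist of its first $\omega$ terms. By finite satisfiability, $a_\omega b_\omega\ind_{CI}E$, so $a_\omega$ and $b_\omega$ each have dimension $1$ over $CI$. Thus there is $r<\omega$ such that, if $K$ is the set of entries of the first $r$ terms, each later block has dimension $1$ over $CK$. Any $k$ later blocks have dimension $k$ over $EK$, and hence over $CK$.

Let $K_0\subseteq K$ be a basis of $K$ over $Ca_rb_{r+1}$, let $C'=CK_0$, and let $\ell$ be a basis of $K$ over $C'$. The tuple $a_rb_{r+1}$ is independent over $C'$, and $\ell\subseteq\acl(C'a_rb_{r+1})$. Therefore $|\ell|+2=m'+n'$. Extend $\{a_{r+2i},b_{r+2i+1}\}_{i<\omega}$ to a $CK$-indiscernible sequence of length $\kappa$. Together with $\ell$, it forms an $(m',n')$-pencil in $\Sigma$ over $C'$. Finally, choose $(m-m')+(n-n')$ realizations of $\Sigma$ independent over $C'$ and this pencil. Append all of them to $\ell$, the first $m-m'$ to every $a_i$, and the others to every $b_i$. The result is an $(m,n)$-pencil.

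Conversely, suppose that an $(m,n)$-pencil occurs over a finite set $C$. For $i>j$, choose a formula in $\tp(a_ib_j/C)$ which implies that one entry is algebraic over $C$ and the others. By the Erd\H{o}s--Rado theorem, one formula works on an infinite set of indices. Independence of a tuple is type-definable. So Ramsey's theorem and compactness give a $C$-indiscernible sequence witnessing instability in ranks $(m,n)$.
\end{proof}

\section{A predimension on points, lines and planes}\label{predim}

The rest of the paper proves Theorem \ref{main}(2). From now on, the vertices of every graph are partitioned into \textit{points}, \textit{lines} and \textit{planes}, and no two vertices of the same kind are adjacent. Subsets are regarded as induced subgraphs, and $N(v)$ is the set of neighbors of $v$. A \textit{hinge} is an edge between a line and a plane.

Give points, lines and planes the weights $3$, $5$ and $4$. Give point--plane edges, point--line edges and hinges the weights $1$, $2$ and $3$. For a finite graph $X$, let
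\[
\delta(X)=(\text{total vertex weight})-(\text{total edge weight})+(\text{number of triangles}).
\]
If a point and a plane have exactly one common line, then joining them does not change $\delta$. This freedom will produce the instability.

Write $\delta(S/X)=\delta(S\cup X)-\delta(X)$. For $v\notin X$, we call $\delta(v/X)$ the \textit{cost} of $v$ over $X$. If the graph $N(v)\cap X$ has $p$ points, $l$ lines, $q$ planes and $e$ edges, then
\begin{equation}\label{cost}
\delta(v/X)=\begin{cases}
3-2l-q+e&\text{if $v$ is a point,}\\
5-2p-3q+e&\text{if $v$ is a line,}\\
4-3l-p+e&\text{if $v$ is a plane.}
\end{cases}
\end{equation}

\begin{definition}
A vertex $v\notin X$ is \textit{loose} over $X$ if $N(v)\cap X$ has the following form.
\begin{itemize}
\item For a point $v$: at most two planes, or one line together with any number of planes adjacent to that line.
\item For a plane $v$: at most three points, or one line together with any number of points adjacent to that line.
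\item For a line $v$: at most two points, or one plane, or an adjacent point and plane.
\end{itemize}
A subset $X$ of a finite graph $A$ is \textit{convex} if every vertex of $A\setminus X$ is loose over $X$.
\end{definition}

By (\ref{cost}), a point or plane with $l\leq1$, or a line with $q\leq1$, is loose exactly when its cost is positive.

\begin{lemma}\label{convex}
An intersection of two convex sets is convex. If $X'$ is convex in $X$ and $X$ is convex in $A$, then $X'$ is convex in $A$.
\end{lemma}

\begin{proof}
A line that is loose over a set is loose over its subsets. Suppose that $X'\subseteq X$, that every line of $X\setminus X'$ is loose over $X'$, and that a point or plane $v$ is loose over $X$. Then $v$ is loose over $X'$. This is clear unless $v$ is adjacent to a line $\ell\in X\setminus X'$. In that case $N(v)\cap X'\subseteq N(\ell)$, so this set consists of at most one plane or at most two points. Both statements follow.
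\end{proof}

If $S$ is a set of lines and planes disjoint from $X$, let $h(S/X)$ be the number of hinges in $S\cup X$ that meet $S$.

\begin{definition}
Let $A$ be a finite graph and $X\subseteq A$.
\begin{itemize}
\item $X$ is \textit{strong} if $h(S/X)<2|S|$ for every nonempty set $S\subseteq A\setminus X$ of lines and planes. It is \textit{admissible} if it is convex and strong.
\item $d(X)$ is the least value of $\delta$ on a convex set containing $X$.
\item $X$ is \textit{closed} if it is convex and $\delta(X')>\delta(X)$ for every convex $X'\supsetneq X$.
\end{itemize}
\end{definition}

\begin{definition}
The class $\K$ consists of the finite graphs satisfying:
\begin{itemize}
\item[(K1)] for each plane $b$, the graph $N(b)$ has no $4$-cycle;
\item[(K2)] for each point $a$, the graph $N(a)$ has no $4$-cycle or $6$-cycle;
\item[(K3)] the empty set is strong;
\item[(K4)] $|X|<3^{\delta(X)}$ for every convex set $X$.
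\end{itemize}
\end{definition}

For the rest of this section and the next, we work in a finite graph $A$ satisfying (K1)--(K3).

Condition (K1) says that a path $\ell,b,\ell'$ of two hinges through a plane lies in $N(a)$ for at most one point $a$. Suppose that a plane $b\notin Z$ is adjacent to $l$ lines of $Z$, and that $g$ pairs of these lines have a common neighbor in $N(b)\cap Z$. A point adjacent to $i$ of the lines contributes $i-1\leq\binom i2$ to $e-p$ in (\ref{cost}), so (K1) gives
\begin{equation}\label{planecost}
\delta(b/Z)\leq4-3l+g\leq 4-3l+\binom l2.
\end{equation}

We would like to enlarge a set to a convex set, without increasing $\delta$, by adding vertices that are not loose. The obstacle is that a point can fail to be loose and still have positive cost. We first show that such a point has many neighbors.

\begin{lemma}\label{dense}
Suppose that a point $a\notin Z$ is not loose over $Z$ and that $\delta(a/Z)>0$. Then there is $\Lambda\subseteq N(a)\cap Z$ with $\delta(a/\Lambda)\geq\delta(a/Z)$ such that:
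\begin{enumerate}
\item $\Lambda$ has at least $7$ lines, and at least $8$ if $\delta(a/\Lambda)\geq3$;
\item each plane of $\Lambda$ is nonadjacent to at least $4$ lines of $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N(a)\cap Z$ has at least two lines. Let $\Lambda$ be minimal among its subsets that have at least two lines and satisfy $\delta(a/\Lambda)\geq\delta(a/Z)$. Say that $\Lambda$ has $l$ lines, $q$ planes and $e$ edges. If $l=2$, then $e\leq q+1$ by (K2), so $\delta(a/\Lambda)\leq0$. Hence $l\geq3$. By (\ref{cost}) and minimality, every plane has degree at least $2$ in $\Lambda$, and every line has degree at least $3$. So at least four paths of length $3$ start at any given plane. By (K2), they end at distinct lines that are not adjacent to that plane. This proves (2).

Form a graph on the lines of $\Lambda$ by replacing each plane with a tree on its neighbors. By (K2), this graph has no multiple edges and no triangles. It has $e-q=2l-3+\delta(a/\Lambda)$ edges, so this number is at most $l^2/4$. As $l\geq3$, this gives (1).
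\end{proof}

\section{Convex hulls and submodularity}\label{hulls}

Given sets $X$ and $Y$, an edge or triangle is \textit{crossing} if it lies in $X\cup Y$ but in neither $X$ nor $Y$. The following is our main lemma. Its proof shows that the positive costs of points are paid for by the negative costs of lines and planes.

\begin{lemma}\label{hull}
Let $X$ be admissible, let $Y$ be convex, and let $U=X\cup Y$. Call a line outside $U$ \emph{rich} if it is adjacent to at least three points of $U$. Let $S$ be a linearly ordered set of lines and planes outside $U$, and assume that $S=\emptyset$ if there is a rich line. For $v\in S$, let $j(v)$ be the number of hinges joining $v$ to $U$ or to earlier elements of $S$. Let $c$ be the number of crossing hinges, and put
\[
k_0=c+\sum_{v\in S}(j(v)-1)^+.
\]
Then $d(U\cup S)\leq\delta(U\cup S)+k_0$. The inequality is strict if $k_0>0$ or if there is a rich line.
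\end{lemma}

\begin{proof}
Starting from $U\cup S$, repeatedly add a vertex that is not loose over the current set. Choose a line if possible, otherwise a plane if possible, and otherwise a point. The process ends with a convex set $H$. The cost of an added vertex means its cost over the current set when it is added.

Call the lines and planes of $H\setminus U$ \textit{new}. They are ordered, with $S$ first, and we extend the definition of $j(v)$ to all of them. Put
\[
k=c+\sum_{v\text{ new}}(j(v)-1)^+.
\]

\textit{Step 1: the costs of lines and planes.} We show that an added line or plane $v$ costs at most $-(j(v)-1)^+$, with two corrections: the bound improves by $1$ for rich lines, and worsens by $1$ for certain exceptional planes. The bound is clear when $j(v)\leq1$, because $v$ is not loose.

A rich line has two points in one of $X$, $Y$, and so has at most one plane in $U$. It is added before any plane, so $j(v)\leq1$, and by (\ref{cost}) it costs at most $-1$. When a point is added, all lines outside the current set are loose. So a line that acquires its third point at that moment also has at most one plane, and is added before any further plane. Thus a line added with $j=j(v)\geq2$ has $p\leq2$ points, and costs at most
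\[
5-2p-(3-p)j\leq1-j.
\]

Now let a plane $b$ be added to the current set $Z$, with $j=j(b)\geq2$. Call a line of $N(b)\cap Z$ \textit{full} if it is adjacent to at least three points of $N(b)\cap Z$. Each line that is not full lowers the cost of $b$ by at least $1$. The right side of (\ref{planecost}) equals $1-l$ for $l=2,3$. So if there are at most three full lines, then $b$ costs at most $1-j$.

We count full lines using (K1). Suppose first that the process has already added a point. Then $b$ was loose just before the most recent point was added. So $N(b)\cap Z$ has at most four points, or all but at most one of its points lie on one line. Either way there is at most one full line. Suppose next that no point has been added, so all points of $Z$ are in $U$.
\begin{itemize}
\item If $b$ is adjacent to two lines of $U$, then all its points lie on these lines, and no other line is full.
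\item If $b$ is adjacent to one line of $U$, then at most three of its points lie off that line. Each other full line contains two of them.
\item If $b$ is adjacent to no line of $U$, then it has at most six points, and each lies on at most two full lines.
\end{itemize}
So there are at most four full lines, and if there are four then at least three are rich. Call $b$ \textit{exceptional} if it has four full lines and every two of them have a common neighbor in $N(b)\cap U$. By (\ref{planecost}), an exceptional plane costs at most $2-j\leq-2$, and any other plane with four full lines costs at most $1-j$.

Let $\rho$ be the number of rich lines and $\eta$ the number of exceptional planes. Let $D$ be the set of added points with positive cost. If $D=\emptyset$, then no step increases $\delta$ and $\delta(H)\leq\delta(U\cup S)-\rho$, which proves the lemma. So assume that $D\neq\emptyset$, and choose $\Lambda_a\subseteq N(a)\cap H$ for each $a\in D$ by Lemma \ref{dense}. We have shown that
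\begin{equation}\label{total}
\delta(H)-\delta(U\cup S)\leq k_0-k+\eta-\rho+\sum_{a\in D}\delta(a/\Lambda_a).
\end{equation}

\textit{Step 2: an orientation.} We orient the hinges of $H$ so that every vertex has outdegree at most $2$ and no hinge points from $X$ to its complement. This is possible by Hall's theorem, using (K3) for the hinges inside $X$ and the fact that $X$ is strong for the others.

We may also assume that every new $v$ with $j(v)\geq1$ has positive outdegree. Indeed, fix for each such $v$ a hinge joining it to $U$ or to an earlier new vertex. Whenever $v$ has outdegree $0$, reverse this hinge. This preserves the two conditions above, and no hinge is reversed twice.

Give a \textit{token} to each new vertex of outdegree $2$. Give each vertex of $U$ one token for each outgoing hinge that lies in neither $X$ nor $Y$. There are $c+\sum_{v\text{ new}}j(v)$ hinges of $H$ lying in neither $X$ nor $Y$. The number of tokens is obtained by subtracting the number of new vertices of positive outdegree. So there are at most $k$ tokens.

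\textit{Step 3: a single point of $D$.} Fix $a\in D$, and compute outdegrees inside $\Lambda_a$. Let $r$ be the number of planes of outdegree $0$, which we call \textit{sinks}. Let $z_a$ be the number of planes of outdegree $2$. Let $w$ be the sum over the lines of $2$ minus the outdegree. Counting the edges of $\Lambda_a$ by their tails, (\ref{cost}) becomes
\[
\delta(a/\Lambda_a)=u_a+z_a,\qquad\text{where }u_a=3-r-w.
\]
Call a line of $\Lambda_a$ \textit{good} if it is new and has outdegree $2$ in $\Lambda_a$. Let $\pi_a$ be the number of directed paths $\ell\to b\to\ell'$ in $\Lambda_a$ with $\ell$ good. Every hinge from a good line to a plane that is not a sink begins such a path. We claim that
\begin{equation}\label{paths}
4u_a<\pi_a.
\end{equation}

This is trivial if $u_a<0$. Since $a$ is loose over $X$ and over $Y$, each of these sets contains at most one line of $\Lambda_a$. If $u_a=0$, there are therefore at least $5-w=r+2$ good lines. By (K2), at most $\binom r2$ of them point to two sinks. As $r\leq3$, we get $\pi_a>0$. So let $u_a\geq1$.

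\textit{Case 1: $\Lambda_a$ contains a line of $X$.} Then $\Lambda_a\cap X$ is a star centered at this line, and no hinge of $\Lambda_a$ points out of the star. So the star contributes exactly $2$ to $r+w$. Hence $u_a=1$, all sinks lie in $X$, and all new lines of $\Lambda_a$ are good. There are at least five of these, and each is adjacent to at most one plane of $X$. Thus $\pi_a\geq5$.

\textit{Case 2: $\Lambda_a$ contains no line of $X$.} Then at most $1+w$ of its lines are not good. By Lemma \ref{dense}, there are at least $6-w$ good lines, and each sink is nonadjacent to at least $3-w$ of them.
\begin{itemize}
\item If $r=w=0$, then $\delta(a/\Lambda_a)\geq3$. So there are at least $7$ good lines, and $\pi_a\geq14>4u_a$.
\item If $r=0$ and $w>0$, then $\pi_a\geq12-2w>4u_a$.
\item If $r=1$, then $\pi_a\geq(6-w)+(3-w)>8-4w=4u_a$.
\item If $r=2$, then $w=0$. A good line begins at least as many paths as there are sinks nonadjacent to it, so $\pi_a\geq6>4u_a$.
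\end{itemize}
This proves (\ref{paths}).

\textit{Step 4: summation.} By (K1), a path $\ell\to b\to\ell'$ lies in $\Lambda_a$ for at most one $a$. A good line has a token, and begins at most four such paths in $H$. So by (\ref{paths}), $\sum_{a\in D}u_a$ is strictly less than the number of tokens on lines.

Again by (K1), a plane $b$ is counted in $z_a$ for at most one $a$. If it is counted, then it has a token. This is clear if $b$ is new. It cannot lie in $X$, since then $a$ would be adjacent to two lines of $X$. If $b\in Y\setminus X$, then one of the two lines to which it points is outside $Y$, and that hinge gives a token.

Finally, consider an exceptional plane $b$. At most $\rho$ exceptional planes receive hinges from two rich lines, because outdegrees are at most $2$. If $b$ is not one of these, then it points to two of its full lines, and so has a token. These two lines have a common neighbor in $N(b)\cap U$, so by (K1), $b$ is not counted in any $z_a$. Therefore $\eta-\rho+\sum_{a\in D}z_a$ is at most the number of tokens on planes.

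Since there are at most $k$ tokens, (\ref{total}) gives $\delta(H)<\delta(U\cup S)+k_0$.
\end{proof}

The lemma used strength as a hypothesis. It also allows us to prove that sets are strong.

\begin{lemma}\label{strong}
Let $X$ be admissible, let $Y$ be convex, and let $U=X\cup Y$. If there is no crossing hinge and $d(U)=\delta(U)$, then $U$ is strong. In particular, closed sets are admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{hull} with $S=\emptyset$, there is no rich line. Suppose that $S$ is a minimal nonempty set of lines and planes outside $U$ with $h:=h(S/U)\geq2|S|$. Then $S$ is connected, and by (K3) some hinge joins it to $U$. So we can order $S$ with $j(v)\geq1$ for all $v\in S$, which gives $k_0=h-|S|>0$.

By minimality, each $S'\subseteq S$ meets at least $2|S'|$ of the $h$ hinges. By Hall's theorem, we can assign to each $v\in S$ two hinges at $v$, using no hinge twice. A vertex of $S$ has at most two hinges to $U$, so after exchanges we may assume that all of these are assigned. The $h-2|S|$ unassigned hinges then lie inside $S$.

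Each triangle of $U\cup S$ not contained in $U$ consists of a point of $U$ and one of the $h$ hinges. The triangles on the hinges assigned to a line number at most the total weight of its edges to points of $U$. By (K1), the triangles on the hinges assigned to a plane number at most one more than its edges to points of $U$. An unassigned hinge lies in at most two triangles, since no line is rich. Hence
\[
\delta(S/U)\leq5|S|-3h+2(h-2|S|)=-k_0.
\]
Lemma \ref{hull} now gives $d(U)\leq d(U\cup S)<\delta(U)$, a contradiction. For the last statement, take $X=\emptyset$.
\end{proof}

\begin{proposition}\label{submod}
If $X$ and $Y$ are admissible, then
\[
d(X\cup Y)\leq\delta(X)+\delta(Y)-\delta(X\cap Y).
\]
If equality holds, then $X\cup Y$ is strong, and every crossing edge joins a point and a plane that have a common line in $X\cap Y$.
\end{proposition}

\begin{proof}
Let $c_1$, $c_2$ and $c$ be the numbers of crossing edges of weights $1$, $2$ and $3$. The quantity
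\[
\Delta=\delta(X)+\delta(Y)-\delta(X\cap Y)-\delta(X\cup Y)
\]
equals $c_1+2c_2+3c$ minus the number of crossing triangles. We sort these triangles by their point--plane edge $ab$.

Suppose that $ab$ is crossing, say $a\in X\setminus Y$ and $b\in Y\setminus X$. By convexity, $a$ has at most one line in $Y$ and $b$ has at most one line in $X$. So $ab$ lies in at most two triangles of $X\cup Y$. If it lies in two, call it \textit{double}; the two lines are then $\ell_a\in Y\setminus X$ and $\ell_b\in X\setminus Y$. Let $\alpha$ be the number of double edges, and $\nu$ the number of crossing point--plane edges in no triangle of $X\cup Y$. There are $c_1-\nu+\alpha$ triangles of this kind.

Suppose that $ab$ is not crossing, say $a,b\in X$. Then the line $\ell$ lies in $Y\setminus X$, and $N(\ell)\cap X=\{a,b\}$. So the triangle is determined by its hinge $\ell b$. Either this hinge is crossing, or $b\in X\cap Y$ and $a\in X\setminus Y$. Let $\beta$ be the number of crossing triangles whose plane is in $X\cap Y$. There are at most $c+\beta$ triangles of this second kind. Thus
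\[
\Delta\geq\nu+2c_2+2c-\alpha-\beta.
\]

Let $L$ be the set of lines in $Y\setminus X$ adjacent to a point of $X\setminus Y$. Let $Q$ be the set of planes in $Y\setminus X$ adjacent to a line of $X\setminus Y$. The following hinges are all counted in $h(L\cup Q/X)$:
\begin{itemize}
\item the hinge $\ell_ab$ for each double edge $ab$ with $a\in X$; these are distinct by (K1), applied to the path $\ell_a,b,\ell_b$;
\item the hinge of each triangle counted in $\beta$ whose line is in $Y$;
\item the crossing hinge at each plane of $Q$.
\end{itemize}
Since $X$ is strong, the first two families have at most $2|L|+|Q|$ members in total, and fewer if $L\cup Q\neq\emptyset$. Adding the same bound with $X$ and $Y$ exchanged gives $\alpha+\beta\leq2c_2+c$, strictly unless $c_2=c=0$. So $\Delta\geq c$, with equality only if $\nu=c_2=c=0$.

By Lemma \ref{hull}, $d(X\cup Y)\leq\delta(X\cup Y)+c\leq\delta(X\cup Y)+\Delta$, as required. If equality holds, then $\nu=c_2=c=0$, which gives the description of crossing edges. Moreover $d(X\cup Y)=\delta(X\cup Y)$, so Lemma \ref{strong} applies.
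\end{proof}

We record the usual consequences. If $Y$ is closed and $X$ is admissible, then
\begin{equation}\label{drop}
X\not\subseteq Y\quad\Longrightarrow\quad\delta(X\cap Y)<\delta(X),
\end{equation}
because $d(X\cup Y)>\delta(Y)$. For any $Z$, a maximal convex $X\supseteq Z$ with $\delta(X)=d(Z)$ is closed. By (\ref{drop}) and Lemma \ref{convex}, it is contained in every closed set containing $Z$. So it is unique, and we call it $\cl(Z)$. We have $v\in\cl(Z)$ exactly when $d(Z\cup\{v\})=d(Z)$. Applying Proposition \ref{submod} to closures shows that $d$ is submodular. If $Y$ is closed and $Z\subseteq Y$, then by Lemma \ref{convex}, $d(Z)$ and $\cl(Z)$ are the same in $Y$ as in $A$. In particular, being closed is transitive. Closed subsets of members of $\K$ belong to $\K$, and by (K4) the empty set is closed in every member of $\K$.

\section{An amalgamation theorem}\label{amalg}

The next proposition supplies both amalgamation and the independence theorem. In it, $i,j,k$ are distinct elements of $\{1,2,3\}$, and $A_{ij}=A_{ji}$.

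\begin{proposition}\label{itd}
Let $A_{12},A_{13},A_{23}\in\K$ meet in common induced subgraphs $A_i=A_{ij}\cap A_{ik}$, and let $A_0$ be the intersection of all three. Suppose that $A_0$, $A_i$ and $A_j$ are closed in $A_{ij}$, and that in $A_{ij}$
\[
d(A_i\cup A_j)=\delta(A_i)+\delta(A_j)-\delta(A_0).
\]
Let $A$ be the union of the three graphs, with no further edges. Then $A\in\K$, each $A_{ij}$ is closed in $A$, and
\[
d(A_1\cup A_2\cup A_3)\geq\delta(A_1)+\delta(A_2)+\delta(A_3)-2\delta(A_0).
\]
\end{proposition}

\begin{proof}
Call the $A_{ij}$ the \textit{parts}. Put $A_i^\circ=A_i\setminus A_0$ and $A_{ij}^\circ=A_{ij}\setminus(A_i\cup A_j)$. All neighbors of a vertex of $A_{ij}^\circ$ lie in $A_{ij}$. By Proposition \ref{submod}, $A_i\cup A_j$ is strong in $A_{ij}$, and
\begin{itemize}
\item[($*$)] every edge between $A_i^\circ$ and $A_j^\circ$ joins a point and a plane with a common line in $A_0$.
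\end{itemize}
A triangle lying in no part would have a vertex in each $A_i^\circ$, and its line would contradict ($*$). So every triangle lies in a part. Writing $X_I=X\cap A_I$, we get for all $X\subseteq A$
\begin{equation}\label{ie}
\delta(X)=\sum_{i<j}\delta(X_{ij})-\sum_i\delta(X_i)+\delta(X_0).
\end{equation}

\textit{The parts are convex.} Let $v\notin A_{12}$. If $v\in A_{i3}^\circ$, then its neighbors in $A_{12}$ lie in $A_i$, over which it is loose. Let $v\in A_3^\circ$. Its neighbors in $A_{12}$ lie in $A_1\cup A_2$, and we are done if they lie in $A_0$. Otherwise, by ($*$), $v$ is a point or plane adjacent to a line $\ell\in A_0$. Since $v$ is loose over $A_1$ and over $A_2$, all its other neighbors in $A_{12}$ are adjacent to $\ell$. So $v$ is loose over $A_{12}$.

\textit{Condition (K1).} Suppose that $a,\ell,a',\ell'$ is a $4$-cycle in $N(b)$. Two of the four resulting triangles lie in the same part. That part contains $b$ and at least three vertices of the cycle. The fourth vertex cannot be loose over it, so by convexity it contains the whole cycle, a contradiction.

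\textit{Condition (K2).} We first note the following.
\begin{itemize}
\item[($**$)] If $a\in A_i$, then no path of length $2$ or $3$ in $N(a)\cap A_{ij}$ has its ends in $A_i$ and its interior outside $A_i$.
\end{itemize}
Length $2$ is excluded by convexity. For length $3$, let $\ell,b$ be the interior vertices. Then $\delta(\ell/A_i)=1$, and $\delta(b/A_i\cup\{\ell\})\leq-1$ by (\ref{planecost}). Apply Lemma \ref{hull} in $A_{ij}$, with $X=\emptyset$, $Y=A_i$, $S=(\ell,b)$ and $k_0=1$. It gives $d(A_i\cup S)\leq\delta(A_i)$, which is impossible as $A_i$ is closed. This proves ($**$). In particular, if $a\in A_1\cup A_2\cup A_3$ and $a\notin A_j^\circ$, then a path in $N(a)$ with ends in $A_0$ and nonempty interior in $A_j^\circ$ has length at least $4$.

Suppose that $O$ is a cycle of length at most $6$ in $N(a)$. Then $O\cup\{a\}$ lies in no part, so $a\in A_1\cup A_2\cup A_3$. A \textit{run} is a maximal segment of $O$ inside some $A_{ij}^\circ$. A run has at least two vertices, since $A_i\cup A_j$ is strong in $A_{ij}$. Distinct runs are not adjacent, so there are at most two. Recall from ($*$) that no hinge joins $A_i^\circ$ to $A_j^\circ$.
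\begin{itemize}
\item If there are two runs, then $O$ consists of two paths of length $3$ with the same ends. They lie in different parts, say $A_{12}$ and $A_{13}$. Then $a$ and the ends lie in $A_1$, contradicting ($**$).
\item If there is one run, say in $A_{12}^\circ$, then $a\in A_{12}$. The rest of $O$ is a path of length at most $3$ that has its ends in $A_1\cup A_2$ and meets $A_3^\circ$. It has a subpath with ends in $A_0$ and nonempty interior in $A_3^\circ$, which is too short.
\item If there is no run, then $O$ meets two of the sets $A_j^\circ$ that do not contain $a$. So it has length at least $8$.
\end{itemize}

\textit{Condition (K3).} Let $S$ be a nonempty set of lines and planes. By ($*$),
\[
h(S/\emptyset)\leq h(S_0/\emptyset)+\sum_ih(S\cap A_i^\circ/A_0)+\sum_{i<j}h(S\cap A_{ij}^\circ/A_i\cup A_j)<2|S|,
\]
since $\emptyset$, $A_0$ and $A_i\cup A_j$ are strong in $A_{ij}$. So the results of Section \ref{hulls} now apply to $A$.

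\textit{The parts are closed.} Let $X=\cl(A_{12})$, so $\delta(X)\leq\delta(A_{12})$. Suppose that $X\neq A_{12}$, say $X_{13}\neq A_1$. By (\ref{ie}),
\[
\delta(X)-\delta(A_{12})=\bigl[\delta(X_{13})-\delta(A_1)\bigr]+\bigl[\delta(X_{23})-\delta(X_3)-\delta(A_2)+\delta(A_0)\bigr].
\]
The first bracket is positive, since $X_{13}$ is convex and $A_1$ is closed in $A_{13}$. As $X$ is admissible in $A$, the set $X_{23}$ is admissible in $A_{23}$. So Proposition \ref{submod}, applied in $A_{23}$, gives
\[
\delta(X_{23})+\delta(A_3)-\delta(X_3)\geq d(A_2\cup A_3)=\delta(A_2)+\delta(A_3)-\delta(A_0).
\]
Thus the second bracket is nonnegative, a contradiction.

\textit{Condition (K4).} Replacing a convex set by its closure does not increase $\delta$, so it suffices to consider closed $X$. We may assume that $X$ lies in no part. Each $X_{ij}$ is convex, and $\delta(X_{ij})\leq\delta(X)-1$ by (\ref{drop}). Therefore
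\[
|X|\leq\sum_{i<j}|X_{ij}|<3\cdot3^{\delta(X)-1}=3^{\delta(X)}.
\]

Finally, if $X$ is convex and contains $A_1\cup A_2\cup A_3$, then $\delta(X_{ij})\geq d(A_i\cup A_j)$. Substituting in (\ref{ie}) gives the last claim.
\end{proof}

Taking $A_0=A_1=A_2=A_3=A_{23}$, we see that the free amalgam of two members of $\K$ over a common closed subset is in $\K$, and that both factors are closed in it.

\section{The generic structure}\label{generic}

Fra\"iss\'e's construction for closed embeddings gives a countable graph $M$, the union of a chain of members of $\K$ each closed in the next, with two properties. Isomorphisms between finite closed subsets of $M$ extend to automorphisms. If a finite set $X$ is closed in $M$ and in some $A\in\K$, then $A$ embeds over $X$ as a closed subset of $M$. Let $T$ be the theory of $M$, in the language with adjacency and a predicate for each kind of vertex.

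The functions $d$ and $\cl$ are well defined and automorphism-invariant on finite subsets of $M$. Singletons are convex, so $d(Z)\leq5|Z|$, and by (K4) $|\cl(Z)|<3^{5|Z|}$. Hence $M$ has finitely many orbits on tuples of each length, and $T$ is countably categorical. Each condition $d(\bar x)=k$ is therefore definable. So $d$, $\cl$ and the two properties above pass to the monster model.

For a finite tuple $a$ and any set $C$, let $d(a/C)$ be the minimum of $d(aC_0)-d(C_0)$ over finite $C_0\subseteq C$. By submodularity, the minimum is attained by all sufficiently large $C_0$.

\begin{proposition}\label{simple}
The theory $T$ is supersimple, $a\ind_CB$ if and only if $d(a/BC)=d(a/C)$, and $\SU(a/C)\leq d(a/C)$.
\end{proposition}

\begin{proof}
We apply Fact \ref{kp} to the relation $d(a/BC)=d(a/C)$. Invariance, transitivity and finite character are immediate, as is local character with a finite base. Symmetry follows from $d(ab/C)=d(a/bC)+d(b/C)$. Note that a condition $d(x/B)\geq k$ is type-definable over $B$.

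For extension, by compactness it suffices to treat finite $C\subseteq B$. Form the free amalgam of $\cl(aC)$ and $\cl(B)$ over $\cl(C)$, and embed it as a closed set over $\cl(B)$. The image $a'$ of $a$ satisfies $a'\equiv_Ca$ and $d(a'/B)=d(a/C)$.

For the independence theorem, let $M_0$ be a model and let $a_1\equiv_{M_0}a_2$. Suppose that the pairs $(b_1,b_2)$, $(a_1,b_1)$ and $(a_2,b_2)$ are independent over $M_0$. By compactness we may assume that the tuples are finite. Let $C\subseteq M_0$ be any finite closed set large enough that each of these tuples and pairs has the same value of $d$ over $C$ as over $M_0$. Put $A_0=C$, $A_i=\cl(Cb_i)$ for $i=1,2$, and $A_{12}=\cl(Cb_1b_2)$. Let $A_{i3}$ be a copy of $\cl(Ca_ib_i)$ over $A_i$. Identify the copies of $\cl(Ca_1)$ and $\cl(Ca_2)$ by an isomorphism over $C$ sending $a_1$ to $a_2$, call the result $A_3$, and make no other identifications.

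Inside $A_{ij}$, independence and Proposition \ref{submod} give $\delta(A_i\cap A_j)\leq\delta(A_0)$, so $A_i\cap A_j=A_0$. Thus Proposition \ref{itd} applies. Embed its amalgam as a closed set over $A_{12}$. We obtain $a$ with $a\equiv_{Cb_i}a_i$ for $i=1,2$ and $d(a/Cb_1b_2)\geq d(a_1/M_0)$. Since $C$ can be arbitrarily large, compactness gives the independence theorem over $M_0$.

Every forking extension lowers $d$, which gives the bound on $\SU$-rank.
\end{proof}

We are now ready to conclude.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take any finite bipartite graph between points $a_i$ and planes $b_j$. Let $G$ be obtained by adding one line $\ell$ adjacent to all of them. Since $G$ has only one line, it satisfies (K1)--(K3). Every subset $X$ containing $\ell$ is convex and has $\delta(X)=|X|+4$. The other nonempty convex sets are a point, a plane, two points, and an adjacent point and plane. On these, $\delta$ takes the values $3$, $4$, $6$ and $6$. So $G\in\K$, and we may regard $G$ as a closed subset of $M$.

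This list shows that singletons and adjacent pairs $\{a_i,b_j\}$ are closed, and that
\[
d(a_i)=3,\qquad d(b_j)=4,\qquad
d(a_ib_j)=\begin{cases}6&\text{if $a_i$ and $b_j$ are adjacent,}\\7&\text{otherwise.}\end{cases}
\]
By Proposition \ref{simple}, $a_i\nind b_j$ exactly when $a_i$ and $b_j$ are adjacent.

The types $p=\tp(a_i)$ and $q=\tp(b_j)$ do not depend on $i$, $j$ or $G$. To compute their ranks, take points $a,a'$ adjacent to a plane $b$ in some such $G$. Over $\emptyset$, $b$, $b\ell$, $b\ell a$, the values of $d$ for $a$ are $3,2,1,0$. Over $\emptyset$, $a$, $aa'$, $aa'\ell$, $aa'\ell b$, the values for $b$ are $4,3,2,1,0$. So $\SU(p)=3$ and $\SU(q)=4$.

The relation $x\nind y$ is definable, and we have shown that it realizes every finite bipartite graph between $p$ and $q$. By Ramsey's theorem and compactness, forking over $\emptyset$ is unstable in ranks $(3,4)$ and $(4,3)$. It is therefore unstable in ranks $(m,n)$ whenever $m,n\geq3$ and $(m,n)\neq(3,3)$. The statement about pencils follows from part (1).
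\end{proof}

All the adjacent pairs $(a_i,b_j)$ above have the same type, because they are closed. If $\varphi(x,y)$ belongs to this type and $\varphi(x,b_j)$ forks over $\emptyset$, then $\varphi$ fails on the nonadjacent pairs, which are independent. So every formula witnessing this dependence has the independence property, and Conjecture \ref{sfc} fails for these types of ranks $3$ and $4$.

Our proof does not extend to ranks $(3,3)$. With the corresponding weights, a plane adjacent to two lines and their common point has cost $0$, so (\ref{planecost}) no longer supplies the negative costs used in Lemma \ref{hull}. We also have not determined which of the finitely many pencils are needed in Theorem \ref{main}(1).

\begin{question}
Which $(m,n)$-pencils occur in finite-rank supersimple theories? For $n\geq4$, what is the least size of a set $\mathcal G_n$ satisfying Fact \ref{mutchnik}?
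\end{question}

\end{document}
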